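\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}
\begin{document}

\title{Exact Dimensional Crossover in the Time-Delayed Voter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the exact pair correlations of the time-delayed voter model for every dimension and every delay distribution. For long delays we prove that the crossover to ordinary coarsening has a universal form. In one dimension the domain wall density follows $e^{t/T}\mathrm{erfc}\sqrt{t/T}$, and all equal-time correlations converge to those of a single Langevin equation. A fixed delay $\tau_0$ gives $T\simeq(4/\pi^2)\tau_0^3(\ln\tau_0)^2$, but a jitter much larger than $\ln\tau_0$ removes the logarithm. In two dimensions ordering sets in only at the exponentially long time $\exp[(\gamma+o(1))\tau_0]$, with $\gamma=\Gamma(1/4)^4/4\pi^2$. At early times, $D$ rationally independent delays act as $D$ extra dimensions.
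\end{abstract}
\maketitle

A long delay can act as a spatial dimension. The output of a laser with delayed feedback, cut into segments of one delay time, forms a space-time pattern~\cite{arecchi}, and two widely separated delays produce two-dimensional patterns~\cite{yanchuk}. Kim and Noh found a many-body version of this effect in the delayed voter model (DVM), where each voter copies a past opinion of a neighbor~\cite{kim}. For a fixed delay $\tau_0$ they related the model to first passage in a $(d+1)$-dimensional strip. A scaling argument, supported by simulations, gave the ordering time $T\sim\tau_0^3(\ln\tau_0)^2$ in $d=1$, and they predicted a crossover at $t\sim\tau_0^3$ in every dimension. The amplitudes, the exact scaling functions and the effect of distributed delays were left undetermined.

In this Letter, we solve for the pair correlations of the DVM with an arbitrary delay distribution, Eq.~\eqref{exact}. From the solution we prove a crossover law, Eq.~\eqref{main}, that covers all dimensions and needs only a uniform integrability condition on the delays. It establishes the time scale of Ref.~\cite{kim} in $d=1$, with its prefactor and its dependence on jitter, Eq.~\eqref{T}. In $d=2$ it shows that the ordering time is exponential in $\tau_0$ rather than cubic, Eq.~\eqref{two}. We then identify the higher-dimensional system seen at early times, Eq.~\eqref{early}, and find the limit of all equal-time correlations in $d=1$, Eq.~\eqref{field}.

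The voter model without delay~\cite{liggett} is exactly solvable~\cite{frachebourg}, and recent solutions still assume instantaneous copying~\cite{recent}. Later work on delays has addressed polling and latency in voter models~\cite{polling} and delayed Ising networks~\cite{zhang}. Sleeping ancestral lines also occur in seed-bank models~\cite{kaj}, for which criteria for clustering are known~\cite{greven}. The limiting objects that we meet in $d=1$ are known from long-range voter and stepping stone models~\cite{mueller,durrett}. Here they are generated by the delay alone, with one voter per site and nearest-neighbor copying.

The model has a spin $s_i=\pm1$ at each $i\in\mathbb Z^d$. At unit rate, site $i$ picks a random neighbor $j$ and an independent delay $\tau\ge0$, and sets $s_i(t)=s_j(t-\tau)$. The values at distinct space-time points with $t\le0$ are independent fair signs. We study
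\[
\rho_r(t)=\tfrac12\left[1-\langle s_0(t)s_r(t)\rangle\right]
\]
at fixed $r\ne0$. For nearest neighbors this is the domain wall density $\rho(t)$. We call $r$ odd if the sum of its coordinates is odd.

Let $m=1+\langle\tau\rangle$. The asymptotic results concern any family of delay distributions with finite means such that
\begin{equation}\label{UI}
\lim_{\Lambda\to\infty}\ \sup\ \left\langle \frac{\tau}{m}\,\mathbf 1_{\tau>\Lambda m}\right\rangle=0 ,
\end{equation}
the supremum being over the family. This holds whenever $\mathrm{Var}(\tau)/m^2$ is bounded, and also for a single distribution of finite mean. No smoothness is assumed. We write $a\simeq b$ for $a/b\to1$. The positive constants $c,C$ may depend on $d$, $r$ and auxiliary cutoffs, but they are uniform over the family.

We use the duality of Ref.~\cite{kim}. Traced backward in time, an opinion follows a walker that is active for an exponential time of unit mean, jumps to a neighbor, sleeps for a time $\tau$, and wakes up. Walkers are independent until they \emph{meet}, that is, until they are active at the same site, and then they merge. Walkers that have not met by time $t$ read independent initial spins. Hence
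\begin{equation}\label{dual}
2\rho_r(t)=\mathrm{Prob}(\theta_r>t),
\end{equation}
where $\theta_r$ is the meeting time of two independent walkers that start active at separation $r$. In particular, $\rho_r$ is nonincreasing.

This first passage problem can be solved exactly. One cycle of activity and sleep has a duration $\xi$ of mean $m$, with
\[
\phi(z)=\langle e^{-z\xi}\rangle=\frac{\hat p(z)}{1+z},\qquad \hat p(z)=\langle e^{-z\tau}\rangle .
\]
Let $g(x,t)$ be the probability that a walker started at the origin is active at $x$ at time $t$. Summing over the number of cycles gives its Fourier--Laplace transform $[(1+z)(1-\lambda\phi)]^{-1}$, where $\lambda=d^{-1}\sum_a\cos k_a$. Two independent walkers are active at a common site with probability $K_r(t)=\sum_xg(x,t)g(x-r,t)$. By Parseval's identity in space and time, the Laplace transform of $K_r$ is
\begin{equation}\label{K}
\begin{split}
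\tilde K_r(s)&=\int_k\int_\omega\cos(k\cdot r)\,f_s ,\\
f_s&=|1+z|^{-2}\,|1-\lambda\phi(z)|^{-2}.
\end{split}
\end{equation}
Here $z=s/2+i\omega$, $\int_\omega=\int_{\mathbb R}d\omega/2\pi$, and $\int_k$ is the average over $[-\pi,\pi]^d$.

At a meeting both walkers are active, so neither carries any memory. The usual renewal argument therefore gives $\tilde K_r=\langle e^{-s\theta_r}\rangle\tilde K_0$. With Eq.~\eqref{dual} we obtain, for every delay distribution,
\begin{equation}\label{exact}
\int_0^\infty e^{-st}\rho_r(t)\,dt=\frac{A_r(s)}{2s\,U(s)},
\end{equation}
where
\[
U(s)=\int_k\int_\omega f_s,\quad A_r(s)=\int_k\int_\omega(1-\cos k\cdot r)f_s .
\]

The frequency integral is controlled by the identity
\begin{equation}\label{H}
f_s=\frac{H(z)}{|1+z|^2-\lambda^2|\hat p(z)|^2},\quad
H=\mathrm{Re}\,\frac{1+\lambda\phi}{1-\lambda\phi}.
\end{equation}
For $|\lambda|<1$, the function $H$ is positive, bounded and harmonic in the right half-plane. For a fixed delay the denominator is $\omega^2+\kappa^2$, with $\kappa^2=(1+s/2)^2-\lambda^2e^{-s\tau_0}$. Poisson's integral formula then yields $H(s/2+\kappa)/2\kappa$, that is,
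\begin{equation}\label{fixed}
\int_\omega f_s=\frac1{2\kappa}\,\frac{1+q}{1-q},\qquad
q=\frac{\lambda e^{-(s/2+\kappa)\tau_0}}{1+s/2+\kappa}.
\end{equation}
The same integral gives the variance of a linear delayed Langevin equation~\cite{kuchler}. Written as $\sum_{n\in\mathbb Z}q^{|n|}/2\kappa$, it is a sum over images, the exact counterpart of the strip of Ref.~\cite{kim}.

We can now state the main result. Define
\begin{equation}\label{defs}
A_r=A_r(0),\quad B=\int_k\int_{|\omega|>1/m}f_0,\quad T=4m^3B^2,
\end{equation}
and let $\Phi(u)=e^u\,\mathrm{erfc}\sqrt u$. \emph{As $m\to\infty$ in any family obeying Eq.~\eqref{UI},}
\begin{equation}\label{main}
\rho_r(t)\simeq\frac{A_r}{2B}\times
\begin{cases}
\Phi(t/T), & d=1,\\[2pt]
\left[1+\dfrac{\ln(1+t)}{2\pi mB}\right]^{-1}, & d=2,\\[6pt]
1, & d\ge3,
\end{cases}
\end{equation}
\emph{uniformly in $t\ge\varepsilon m^3$ for every $\varepsilon>0$. For $d\ge2$ it suffices that $t/m\to\infty$. If $A_r\simeq B$, the result is uniform in all $t\ge0$.}

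The proof starts from a few bounds. For $\mathrm{Re}\,z\ge0$ we have $|\phi|\le(1+\omega^2)^{-1/2}$ and $|\phi'|\le m$. Equation~\eqref{UI} and the inequality $|e^{-x}-1+x|\le\min(2|x|,|x|^2)$, valid for $\mathrm{Re}\,x\ge0$, give
\begin{equation}\label{small}
1-\phi(z)\simeq mz\qquad(m|z|\to0)
\end{equation}
uniformly over the family. Fix $\delta<1/4$ such that the relative error is at most $1/2$ for $m|z|\le2\delta$. For $\pm\lambda\ge0$, the triangle inequality and $|1-\lambda\phi|\ge1-|\lambda|$ show that
\begin{equation}\label{comp}
\frac13\le\frac{|1-\lambda\phi|}{1-|\lambda|+|1\mp\phi|}\le1 .
\end{equation}
The function $1+z-\lambda\hat p(z)$ has modulus at least $\sqrt{1+\omega^2}-1$ and derivative at most $m$ in modulus. Thus
\begin{equation}\label{ratio}
f_s/f_0=1+O\!\left(ms/\min(\omega^2,1)\right)
\end{equation}
whenever the error term is small. Also $f_0\ge1/[4(1+\omega^2)]$, so that $A_r,B\ge1/16$.

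We also need a bound that controls the sharp resonances of $f_s$. Let $I$ be a frequency interval of length $1/m$ centered at $\omega_I$. Apply Poisson's formula on the line $\mathrm{Re}\,z=s/2$, at the point $z_I=s/2+1/m+i\omega_I$. The Poisson kernel exceeds $cm$ on $I$, so $\int_IH\,d\omega\le CH(z_I)/m$. Moreover $H(z_I)\le4/\delta$, since $|\phi(z_I)|\le\phi(\delta/m)\le1-\delta/2$. Equation~\eqref{H} now gives, for all $s\ge0$,
\begin{equation}\label{window}
\int_If_s\,d\omega\le\frac{C}{m\,(1-\lambda^2+\min_I\omega^2)} .
\end{equation}

Consider first the \emph{low band} $|\omega|\le\delta/m$, with $ms\le\delta$. By Eqs.~\eqref{small} and \eqref{comp},
\begin{equation}\label{low}
f_s\le\frac{C}{(k^2+m|z|)^2},\qquad f_s\simeq\left|\frac{k^2}{2d}+mz\right|^{-2},
\end{equation}
where the second relation holds as $k,mz\to0$. The first shows that this band contributes $O(1/m)$ to $A_r(s)$, and also to $U(s)$ if $d\ge3$. For $d\le2$ we use the second. Its frequency integral is $[m(k^2/d+ms)]^{-1}$, and the region outside any fixed neighborhood of $k=m\omega=0$ contributes only $O(1/m)$. As $ms\to0$, the low band thus contributes $[1+o(1)]Z(s)$ to $U(s)$, with
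\begin{equation}\label{Z}
Z(s)=\begin{cases}(4m^3s)^{-1/2},&d=1,\\ (2\pi m)^{-1}\ln(1/ms),&d=2.\end{cases}
\end{equation}
We set $Z=0$ for $d\ge3$.

To invert transforms we use the continuity theorem~\cite{feller} in the following form. If the Laplace transforms of nonnegative nonincreasing functions converge at every positive argument to the transform of another such function, then the functions converge to it at its continuity points.

This already settles the limit $t\to\infty$ for any one distribution of finite mean. As $s\to0$, the frequencies outside the low band contribute a bounded amount to $U(s)$, and $A_r(s)\to A_r<\infty$ by dominated convergence. Therefore
\begin{equation}\label{late}
\rho_r(t)\simeq
\begin{cases}
A_r\,m^{3/2}/\sqrt{\pi t},&d=1,\\
\pi mA_r/\ln t,&d=2,\\
A_r/[2U(0)],&d\ge3.
\end{cases}
\end{equation}
Without delay, Eq.~\eqref{fixed} gives $A_r=1/2$ for nearest neighbors. We then recover the known laws $\rho\simeq(4\pi t)^{-1/2}$ and $\rho\simeq\pi/(2\ln t)$~\cite{frachebourg}.

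Returning to $m\to\infty$, we claim that
\begin{equation}\label{claim}
U(s)\simeq B+Z(s),\qquad A_r(s)\simeq A_r .
\end{equation}
For $d\ge2$ this holds whenever $ms\to0$. For $d=1$ it holds uniformly in $0<s\le R/m^3$, for any fixed $R$.

For $d\ge2$, fix a small $h>0$. By Eq.~\eqref{window}, the frequencies $\delta/m<|\omega|<h$ contribute at most
\begin{equation}\label{sum}
C\int_k\int_{\delta/m}^{h+1/m}\frac{d\omega}{1-\lambda^2+\omega^2},
\end{equation}
with $C$ independent of $h$. This vanishes as $m\to\infty$ and then $h\to0$, because $\int_k(1-\lambda^2)^{-1/2}<\infty$. For $|\omega|\ge h$, Eq.~\eqref{ratio} lets us replace $f_s$ by $f_0$. This proves the claim for $d\ge2$. In $d=1$, Eq.~\eqref{sum} with $h=1$ gives $B=O(\ln m)$, so $T$ always lies between $cm^3$ and $Cm^3(\ln m)^2$.

For $d=1$, fix a large $M$. In the \emph{high band} $|\omega|>M/m$, Eq.~\eqref{ratio} gives $f_s/f_0=1+O(R/M^2)$. The difficulty lies in the \emph{middle band} $\delta/m\le|\omega|\le M/m$, where a nearly periodic delay can produce resonances that depend on $s$. We show that any such resonance is outweighed by its own harmonics. Let $(w,W)$ stand for either $(1,B)$ or $(1-\cos kr,A_r)$. Then, for $0\le s\le R/m^3$ and large $m$,
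\begin{equation}\label{mid}
\int_k\int_{\rm middle}w\,f_s\le\frac{C\,W}{\ln m},
\end{equation}
where $C$ depends on $M$ and $R$.

To prove Eq.~\eqref{mid}, treat separately the half zones $\pm\lambda\ge0$, centered at $k_+=0$ and $k_-=\pi$. If $w(k_\pm)=0$, then $w\le C(1-\lambda^2)$ in that half, and Eq.~\eqref{window} bounds its contribution by $C/m$. Otherwise, let $2\eta^2$ be the minimum of $|1\mp\phi(z)|$ over the band, attained at $\omega_0>0$. The bound on $|\phi|$ implies $c/m\le\eta\le1$. Where $|\lambda|>1-\eta^2$, Eq.~\eqref{comp} shows that replacing $|\lambda|$ by $1-\eta^2$ changes $f_s$ by a bounded factor. By Eq.~\eqref{window}, the half zone contributes at most
\begin{equation}\label{upper}
\frac Cm\int_k\frac1{\max(1-|\lambda|,\eta^2)}\le\frac{C}{m\eta}.
\end{equation}
This suffices if $\eta\ge m^{-1/2}$.

Suppose then that $\eta<m^{-1/2}$. Since $|\phi'|\le m$ and $ms\le C\eta^2$, we have $|1\mp\phi(i\omega_0)|\le C\eta^2$. For $|\zeta|=1$, summing a geometric series gives
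\[
|1-\zeta^j-j(1-\zeta)|\le j(j-1)\,\mathrm{Re}(1-\zeta).
\]
Hence $|1-\langle\zeta^j\rangle|\le j^2|1-\langle\zeta\rangle|$ for random $\zeta$. The choice $\zeta=\pm e^{-i\omega_0\xi}$ yields $|1\mp\phi(ij\omega_0)|\le C(j\eta)^2$ for odd $j$. For odd $j$ between $2/\delta$ and $m^{1/4}$, consider the rectangles
\[
|k-k_\pm|\le j\eta,\qquad|\omega-j\omega_0|\le(j\eta)^2/m .
\]
For large $m$ they are disjoint and lie in $1/m<\omega<1$. On the $j$th one, $w\ge1/2$ and, by Eq.~\eqref{comp}, $f_0\ge c(j\eta)^{-4}$. It thus adds at least $c/(jm\eta)$ to $W$. Summing over $j$ gives $W\ge c\ln m/(m\eta)$, which together with Eq.~\eqref{upper} proves Eq.~\eqref{mid}. Letting $m\to\infty$ and then $M\to\infty$ establishes Eq.~\eqref{claim}.

It remains to invert Eq.~\eqref{exact}. In $d=1$, take any sequence of distributions and times $t\ge\varepsilon m^3$, and pass to a subsequence along which $u=t/T$ converges in $[0,\infty]$. Since $Z(\beta/t)=B\sqrt{u/\beta}$, the function $x\mapsto(2B/A_r)(1+\sqrt u)\rho_r(xt)$ has a transform asymptotic to
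\[
\frac{1+\sqrt u}{\beta+\sqrt{u\beta}}=\int_0^\infty e^{-\beta x}(1+\sqrt u)\,\Phi(ux)\,dx .
\]
If $u\to\infty$, this transform pair tends to the pair $\beta^{-1/2}$ and $(\pi x)^{-1/2}$. In every case the continuity theorem at $x=1$ gives Eq.~\eqref{main}, and uniformity follows because the sequence was arbitrary. For $d\ge2$ we have $U(\beta/t)\simeq B+Z(1/t)$ for each $\beta$, so the same argument applies with a constant limit function. The term $(\ln m)/2\pi m$ in $Z$ is negligible against $B$.

Finally, let $A_r\simeq B$. At $t=\varepsilon m^3$ the right side of Eq.~\eqref{main} is then $1/2-O(\sqrt\varepsilon)+o(1)$. As $\rho_r$ is nonincreasing and at most $1/2$, letting $\varepsilon\to0$ covers all earlier times. This completes the proof.

We now evaluate the constants for a delay with jitter, $\tau=\tau_0+\sigma X$. Here $X\ge0$ is a fixed random variable with a density and unit variance, and $\tau_0,\sigma\ge0$ vary in any way with $m\to\infty$. Fixed, uniform and exponential delays are all included. The variance of $\xi$ is $v=1+\sigma^2\le Cm^2$, so Eq.~\eqref{UI} holds. Let $r$ be odd.

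In $d=1$ the frequencies below $M/m$ contribute $o(W)$ to $W$, as shown above. In the range $M/m<|\omega|<h/\sqrt v$, write $\phi(i\omega)=|\phi|e^{-i\psi}$. Let $\epsilon$ denote errors that are uniformly small when $h$ and $1/M$ are small. Taylor expansion gives
\[
1-|\phi|^2=(1+\epsilon)v\omega^2,\quad \psi'=m+O(v\omega)=(1+\epsilon)m .
\]
During one turn of $\psi$, the frequency changes by a fraction $O(1/M)$. Freezing $|\phi|$ over the turn therefore changes $f_0$ by a factor $1+\epsilon$, uniformly in $\lambda$. The average of $|1-\lambda\phi|^{-2}$ over $\psi$ is $(1-\lambda^2|\phi|^2)^{-1}$. This is even in $\lambda$, so its $k$ integral equals $(1-|\phi|^2)^{-1/2}$ for both weights $w$. Integrating over $\omega$, we find that the range contributes
\[
(1+\epsilon)\frac{\ln m}{\pi\sqrt v}+O\!\left(\frac{\ln 2v}{\sqrt v}\right).
\]
The last term depends on $h$ and $M$. It also covers an incomplete turn and the case of an empty range.

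At the remaining frequencies $|\phi|\le1-c$. For $\sigma\le1$ this follows from $|\phi|\le(1+\omega^2)^{-1/2}$, and for $\sigma>1$ from the fact that $X$ has a density. These frequencies contribute $O(1)$, which is negligible if $\sigma$ stays bounded. If $\sigma\to\infty$, then $\phi(i\omega)\to0$ for $\omega\neq0$, and their contribution tends to $\int_\omega(1+\omega^2)^{-1}=1/2$. Every sequence has a subsequence of one of these two kinds, so
\[
A_r\simeq B\simeq\frac12+\frac{\ln m}{\pi\sqrt{1+\sigma^2}} .
\]
Consequently, uniformly in $t\ge0$,
\begin{equation}\label{T}
\begin{split}
\rho(t)&\simeq\tfrac12\,e^{t/T}\,\mathrm{erfc}\sqrt{t/T},\\
T&\simeq m^3\left(1+\frac{2\ln m}{\pi\sqrt{1+\sigma^2}}\right)^2 .
\end{split}
\end{equation}
For a fixed delay, $T\simeq(4/\pi^2)\tau_0^3(\ln\tau_0)^2$. The logarithm is fragile. A jitter $\sigma\gg\ln\tau_0$, which can be a vanishing fraction of the delay, already gives $T\simeq m^3$.

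For $d\ge2$, Eq.~\eqref{sum} lets us restrict attention to $|\omega|\ge h$. There the series $H=1+2\,\mathrm{Re}\sum_{n\ge1}(\lambda\phi)^n$ converges uniformly. As $\tau_0\to\infty$ at fixed $\sigma$, the Riemann--Lebesgue lemma removes every term with $n\ge1$ from the integral of Eq.~\eqref{H}. What is left is even in $\lambda$, so for odd $r$
\[
A_r,\,B\to\int_k\int_\omega\frac1{1+\omega^2-\lambda^2|\langle e^{i\sigma\omega X}\rangle|^2}.
\]
If instead $\sigma\to\infty$, both tend to $1/2$. For $\sigma=0$ the limit is $\frac12\int_k(1-\lambda^2)^{-1/2}=\frac12\sum_nb_nP_{2n}(0)$. Here $b_n=4^{-n}\binom{2n}{n}$, and $P_n$ is the $n$-step distribution of the simple random walk on $\mathbb Z^d$. In $d=2$ we have $P_{2n}(0)=b_n^2$, and Watson's evaluation $\sum_nb_n^3=\Gamma(1/4)^4/4\pi^3$~\cite{watson} yields
\begin{equation}\label{two}
\rho(t)\simeq\frac12\left[1+\frac{\ln(1+t)}{\gamma\tau_0}\right]^{-1},\quad
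\gamma=\frac{\Gamma(1/4)^4}{4\pi^2},
\end{equation}
uniformly in $t\ge0$, with $\gamma\approx4.377$.

Thus $\rho$ falls to half its initial value at $t=\exp[(\gamma+o(1))\tau_0]$. The scale $\tau_0^3$ of Ref.~\cite{kim} is the time needed to diffuse across the strip, but $\rho$ is still $1/2-o(1)$ at that time and at any other power of $\tau_0$. The two-dimensional law $\rho\propto1/\ln t$ requires $\ln t\gg\tau_0$. For $d\ge3$, $\rho$ tends to $1/2$ uniformly in time.

We turn to the early regime, $t$ of order $\tau_0$. Let $\tau=\tau_0Y$, where $Y$ takes $D$ positive values that are linearly independent over the rationals. Put $s=\beta/\tau_0$. Then $|\phi|\le\langle e^{-\beta Y/2}\rangle<1$, so $f_s$ has a uniformly convergent expansion in $\phi^n\bar\phi^{n'}$. Each term carries the phase $e^{-i\omega\tau_0(S_n-S'_{n'})}$, where $S_n$ and $S'_{n'}$ are independent sums of copies of $Y$. As $\tau_0\to\infty$, the Riemann--Lebesgue lemma leaves only $S_n=S'_{n'}$. This forces the two walkers to have used each delay equally often, and in particular $n=n'$. Since $\int_\omega(1+\omega^2)^{-n-1}=b_n/2$,
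\begin{equation}\label{early}
2\tilde K_r(\beta/\tau_0)\to\sum_{n\ge0}P_{2n}(r)\,b_n\left\langle e^{-\beta S_n}\mathbf 1_{S_n=S_n'}\right\rangle .
\end{equation}

The right side is the Green function for coincidences of two discrete-time walkers. At each step, such a walker moves to a neighbor in $\mathbb Z^d$, moves by $\pm1$ along an extra axis, and advances one of $D$ counters according to $Y$. The counter totals of the two walkers agree, so their separation moves in $d+D$ dimensions. By the renewal relation, $\theta_r/\tau_0$ converges in law to the value of $S_n$ at their first coincidence, taken as infinite if there is none.

For a fixed delay and noninteger $u$, it follows that $\rho_r(u\tau_0)$ tends to the same quantity for a synchronous voter model in $d+1$ dimensions, at separation $(r,0)$ and step $\lfloor u\rfloor$. Its lattice consists of disjoint square lattices for $d=1$ and of body-centered cubic lattices for $d=2$. This explains Watson's constant in Eq.~\eqref{two}.

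For a fixed delay in $d=1$ we can follow $\rho_2$ through the whole crossover. Let $c\tau_0^{-3}\le s\ll\tau_0^{-1}$, so that $\kappa\tau_0\ge c$ and $\kappa\ge|\sin k|$. Equation~\eqref{fixed} differs from $1/2\kappa$ by at most $[\kappa(e^{\kappa\tau_0}-1)]^{-1}\le C\tau_0e^{-\tau_0|\sin k|}$. The $k$ integral of $1/2\kappa$ is a complete elliptic integral, and we obtain
\[
U(s)=\frac{1}{2\pi}\ln\frac1{s\tau_0}+O(1),\quad A_2(s)\to\int_k|\sin k|=\frac2\pi .
\]
Inversion gives $\rho_2\simeq2/\ln(t/\tau_0)$ for $\tau_0\ll t\le\tau_0^3$. At later times Eq.~\eqref{main} applies, with $B\simeq(\ln\tau_0)/\pi$ and, by Eq.~\eqref{claim}, $A_2\to2/\pi$. Hence, whenever $\tau_0\to\infty$ and $t/\tau_0\to\infty$,
\begin{equation}\label{rho2}
\rho_2(t)\simeq\frac{2\,\Phi(t/T)}{\ln\min(t/\tau_0,\ \tau_0^2)} .
\end{equation}

Universality in $d=1$ extends beyond pair correlations. Let $\ell=\sqrt{T/m}=2mB$. \emph{As $m\to\infty$ in any family obeying Eq.~\eqref{UI}, for $u>0$ and distinct $x_1,\dots,x_n$,}
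\begin{equation}\label{field}
\Big\langle\prod_as_{\lfloor\ell x_a\rfloor}(Tu)\Big\rangle\to\Big\langle\prod_a\mu(x_a,u)\Big\rangle ,
\end{equation}
\emph{where $\mu(x,0)=0$ and, with unit space-time white noise $\Xi$,}
\[
\partial_u\mu=\tfrac12\partial_x^2\mu+\sqrt{2(1-\mu^2)}\;\Xi .
\]

The proof uses Shiga's duality~\cite{shiga}, $\langle\prod_a\frac12[1+\mu(x_a,u)]\rangle=\langle2^{-N_u}\rangle$. Here $N_u$ counts the survivors among standard Brownian motions started at the $x_a$, where a pair with separation $y(u)$ merges at rate $2\,dL_u$ and $L_u=\int_0^u\delta(y(u'))\,du'$ is its local time. The DVM obeys the same formula with sleeping walkers. It therefore suffices to prove convergence of the number of survivors.

Take $n$ independent sleeping walkers. By Eq.~\eqref{UI}, the weak law of large numbers for the cycles holds uniformly, and the longest cycle begun before time $Tu$ is $o(T)$ in probability. Donsker's theorem then shows that the paths, rescaled by $\ell$ and $T$, converge to independent standard Brownian motions.

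Next consider two walkers at separation $r$, with $r/\ell\to y\ne0$, that wake up at times $\Delta_1,\Delta_2=o(T)$. Their meeting time satisfies
\begin{equation}\label{Psi}
\langle e^{-\theta/T}\rangle\to\Psi(y)\equiv\tfrac12e^{-|y|}.
\end{equation}
Indeed, the renewal relation still holds at $s=1/T$, with denominator $U(s)\simeq2B$. The numerator is Eq.~\eqref{K} with the extra factor $e^{-z\Delta_1-\bar z\Delta_2}$. In the low band, rescale $k$ by $1/\ell$ and $\omega$ by $1/T$. Equation~\eqref{low} and dominated convergence then give $B[e^{-|y|}+o(1)]$. The middle band gives $o(B)$ by Eq.~\eqref{mid}. In the high band,
\[
|1-\lambda\phi|\ge\sqrt{(1-|\lambda|)(1-|\phi|)}\ge c\,|\sin k|\,M/m ,
\]
so $|\partial_kf_s|\le C(m/M)f_s$, with $c$ and $C$ independent of $M$. One integration by parts in $k$ bounds this band by $CBm/(M|r|)\le C/(M|y|)$. Letting $M\to\infty$ proves Eq.~\eqref{Psi}.

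Now take any subsequential joint limit of the rescaled paths and the rescaled pair meeting times $\Theta_{ab}\in[0,\infty]$. Let $\mathcal F_u$ be its history up to time $u$. Apply the Markov property at time $Tu$, the state being the positions and the remaining sleep times. In the limit it shows that the paths are Brownian motions with respect to $\mathcal F_u$. With Eq.~\eqref{Psi} it also shows, for each pair, that
\[
\langle e^{-\Theta}|\mathcal F_u\rangle=e^{-\Theta}\mathbf 1_{\Theta\le u}+e^{-u}\Psi(y(u))\mathbf 1_{\Theta>u}.
\]
Passing to the limit is legitimate because $y(\Theta)=0$ when $\Theta<\infty$, while $y(u)\neq0$ almost surely at each fixed $u$.

Since $\Psi''=\Psi-\delta(y)$, the It\^o--Tanaka formula makes $e^{-u}\Psi(y(u))+\int_0^ue^{-u'}dL_{u'}$ a martingale. Stop it at $\Theta$, subtract it from the martingale above, and integrate $2e^u$ against the difference. Because $\Psi(0)=1/2$, the result is the martingale $\mathbf 1_{\Theta\le u}-2L_{\min(u,\Theta)}$. Hence $\mathbf 1_{\Theta>u}e^{2L_u}$ is a martingale of finite variation. Integrability here and below follows from the exponential moments of $L_u$.

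Two distinct pairs never collide simultaneously, since planar Brownian motion avoids points. These martingales therefore have no common jumps. Their product, each stopped at its own time $u_{ab}$, is again a martingale. It remains one when multiplied by the continuous martingale $\langle F|\mathcal F_u\rangle$, for any bounded function $F$ of the paths. Taking expectations gives
\[
\mathrm{Prob}(\Theta_{ab}>u_{ab}\ \forall a<b\mid\text{paths})=\prod_{a<b}e^{-2L^{ab}_{u_{ab}}},
\]
which identifies the limit. The merging system is obtained by running through the meeting times in order and deleting one member of a pair whenever both are still present. The finite $\Theta_{ab}$ almost surely differ from each other and from $u$, so the number of survivors converges in law. This proves Eq.~\eqref{field}.

In summary, the pair correlations of the DVM are exactly solvable for any delay distribution. The early regime depends on the arithmetic of the delays, which sets the number of extra dimensions. The crossover to ordinary coarsening is universal, and the distribution enters it only through $m$, $B$ and the amplitude $A_r$. The ordering time lies between $m^3$ and $m^3(\ln m)^2$ in one dimension, up to constants, and is exponential in $m$ in two. We have not estimated rates of convergence, and for a fixed delay in $d=1$ we expect them to be logarithmically slow. Data at moderate delays are therefore best compared with Eqs.~\eqref{exact}, \eqref{fixed} and \eqref{late}. Equation~\eqref{exact} also holds for delays of infinite mean, whose crossover we leave open.

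\begin{thebibliography}{99}
\bibitem{arecchi} F.~T. Arecchi, G. Giacomelli, A. Lapucci, and R. Meucci, Phys. Rev. A \textbf{45}, R4225 (1992); G. Giacomelli and A. Politi, Phys. Rev. Lett. \textbf{76}, 2686 (1996).
\bibitem{yanchuk} S. Yanchuk and G. Giacomelli, Phys. Rev. Lett. \textbf{112}, 174103 (2014).
\bibitem{kim} M. Kim and J.~D. Noh, Phys. Rev. Lett. \textbf{118}, 168302 (2017); arXiv:1612.01222.
\bibitem{liggett} P. Clifford and A. Sudbury, Biometrika \textbf{60}, 581 (1973); R.~A. Holley and T.~M. Liggett, Ann. Probab. \textbf{3}, 643 (1975).
\bibitem{frachebourg} L. Frachebourg and P.~L. Krapivsky, Phys. Rev. E \textbf{53}, R3009 (1996).
\bibitem{recent} M. Henkel and S. Stoimenov, arXiv:2509.11654; F. Rippa, J.~A. Garofalo, G. Petrillo, and E. Lippiello, arXiv:2611.30474.
\bibitem{polling} A. Kononovicius \emph{et al.}, arXiv:2403.10277; G. Palermo \emph{et al.}, arXiv:2311.10045.
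\bibitem{zhang} H. Zhang \emph{et al.}, arXiv:2607.15215.
\bibitem{kaj} I. Kaj, S.~M. Krone, and M. Lascoux, J. Appl. Probab. \textbf{38}, 285 (2001).
\bibitem{greven} A. Greven, F. den Hollander, and M. Oomen, arXiv:2004.14137.
\bibitem{mueller} C. Mueller and R. Tribe, Probab. Theory Relat. Fields \textbf{102}, 519 (1995).
\bibitem{durrett} R. Durrett and M. Restrepo, Ann. Appl. Probab. \textbf{18}, 334 (2008).
\bibitem{kuchler} U. K\"uchler and B. Mensch, Stochastics Stochastics Rep. \textbf{40}, 23 (1992).
\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. (Wiley, New York, 1971), Chap.~XIII.
\bibitem{watson} G.~N. Watson, Q. J. Math. \textbf{10}, 266 (1939).
\bibitem{shiga} T. Shiga, in \emph{Stochastic Processes in Physics and Engineering}, edited by S. Albeverio \emph{et al.} (Reidel, Dordrecht, 1988), p.~345.
\end{thebibliography}
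\end{document}
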